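\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Diag}{diag}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathcal{V}_5}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sextic curves in $\VV$ with rational Galois covers]{A short dimension count for sextic curves in the Fano 3-fold $\VV$ with rational Galois covers in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

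\begin{abstract}
Chi, Xie and Xu proved that the sextic curves in the quintic del Pezzo $3$-fold $\VV$ whose Galois covers in $\PP^3$ are rational have two moduli, and that the exceptional transversal ones among them have one. We give a short proof that treats all Galois groups at once and uses no character theory. The upper bounds come from the Riemann--Hurwitz formula and Liouville's theorem. They are attained by two families that specialize to the closed $PSL_2$-orbit.
\end{abstract}

\maketitle

{\footnotesize
{\bf MSC(2020): Primary 14J45; Secondary 14H30, 14H45, 53C42}

{\bf Keywords.} rational normal curves, Galois coverings, quintic del Pezzo 3-fold
}

\section{Introduction}

This note concerns a moduli problem that arises from holomorphic $2$-spheres of constant curvature in the Grassmannian $G(2,5)$. In degree $6$ such a sphere is a rational normal curve, and so lies in a section of $G(2,5)$ by a $6$-plane. The generic section of this kind is the Fano $3$-fold $\VV$, which Mukai and Umemura \cite{MU} described as a compactification of $PSL_2/S_4$.

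In \cite{CXX1}, Chi, Xie and Xu used this description to lift a sextic curve in $\VV$ to a Galois cover in $\PP^3\supset PSL_2$. They divided the sextic curves into the \emph{generally ramified family}, whose members are somewhere tangent to the $1$-dimensional orbit, and its complement, the \emph{exceptional transversal family}. Modulo $PSL_2$, sextic curves in $\VV$ depend on nine parameters \cite{TZ}. The main theorem of the sequel \cite{CXX2} says how few of them have a cover of genus zero.

\begin{theorem}[{\cite[Theorem 1.1]{CXX2}}]\label{main}
Modulo $PSL_2$, the sextic curves in $\VV$ with a rational Galois cover in $\PP^3$ form a space of complex dimension $2$. Those in the exceptional transversal family form a space of complex dimension $1$.
\end{theorem}

The proof in \cite{CXX2}, the only one we know of, goes through the groups $C_2$, $C_3$, $C_4$, $D_2$, $D_3$, $D_4$, $A_4$ and $S_4$. For each group and each possible degree, it determines the lifts by means of character tables and invariants.

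We show that the theorem can be proved without finding these lifts. A sextic curve meets the boundary of the open orbit $12$ times. A local normal form shows that a branch point of index $e$ accounts for at least $4/e$ of these intersections, and the sum of the numbers $1/e$ is given by the Riemann--Hurwitz formula. For a rational cover, this leaves at most four distinct boundary points. Unless the lift is a line, Liouville's theorem then shows that the only moduli are one cross-ratio and at most one further parameter, whose presence forces a tangency. For the lower bounds, the main issue is to check that the examples span $\PP^6$. We do so by specializing them to the $1$-dimensional orbit itself.

No result of \cite{CXX1,CXX2} is assumed, but we owe several things to those papers. The Galois lift comes from \cite[Section 5]{CXX1}, which also compares orders of vanishing along the boundary, bounds the degree of the lift, and gives a tangency criterion. Lemma \ref{local} is a variant of that local analysis. Our two examples are, in other coordinates, the $C_2$ family of degree $3$ and the $C_4$ family of degree $5$ in \cite{CXX2}. The explicit matrices listed there for the remaining cases are additional information, which we do not rederive. Recovering a matrix function from its monodromy and local behavior is Riemann's classical method for Fuchsian equations. The link between such equations and rational curves in compactifications of finite quotients of $SL_2$ is due to Hitchin \cite{H1,H2}.

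Section \ref{prelim} fixes the definitions. Section \ref{count} proves the two upper bounds, and Section \ref{examples} shows that they are attained.

\section{Preliminaries}\label{prelim}

\subsection{The Fano 3-fold $\VV$}

Write $V_n$ for the complex forms of degree $n$ in $u,v$. We regard the rows of a $2\times2$ matrix $g$ as linear forms $P,Q\in V_1$, and set $f\circ g\triangleq f(P,Q)$ for $f\in V_n$. The nonzero matrices up to scale form $\PP^3$, and the invertible ones form $PGL_2=PSL_2$, which thus acts on $\PP(V_6)$ from the right. (The left action used in \cite{CXX1,CXX2} is obtained through the linear automorphism $g\mapsto\adj g$ of $\PP^3$.) Put
\[
\Omega\triangleq uv(u^4-v^4),
\]
and let $\VV\subset\PP(V_6)$ be the closure of the orbit of $[\Omega]$. We need three standard facts; see \cite{MU,Klein}.

\begin{enumerate}
\item[(a)] $\VV$ is the union of the orbits of $[\Omega]$, $[u^5v]$ and $[u^6]$. We denote the last orbit by $\cC$, and the union of the last two by $\cD$. The tangent line to $\cC$ at $[\ell^6]$ is $\PP(\ell^5V_1)$.

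\item[(b)] The six zeros of $\Omega$ in $\PP^1=\PP(\CC^2)$ are the vertices of a regular octahedron. The stabilizer of $[\Omega]$ in $PSL_2$ is its rotation group $\Gamma\cong S_4$.

\item[(c)] For $f=\sum_i\binom6i^{1/2}a_iu^{6-i}v^i$, the quadratic form $I(f)\triangleq2a_0a_6-2a_1a_5+2a_2a_4-a_3^2$ satisfies
\[
I(f\circ g)=(\det g)^6\,I(f).
\]
Since $I(\Omega)\neq0$ and $I(u^5v)=I(u^6)=0$, its zero set on $\VV$ is $\cD$.
\end{enumerate}

Call $x\in\PP^1$ a \emph{center} if a nontrivial element of $\Gamma$ fixes it. There are finitely many centers, and they include the vertices. For each center $x$, fix a matrix $B_x\in GL_2$ whose columns represent $x$ and its antipode, in this order. A rotation that fixes $x$ also fixes the antipode, so $B_x^{-1}\gamma B_x$ is diagonal whenever $\gamma\in\Gamma$ fixes $x$.

\subsection{Galois lifts of sextic curves}

A \emph{sextic curve} is a rational normal curve $F:\PP^1\to\VV\subset\PP^6$ of degree $6$. The Galois cover is defined for curves not contained in $\cD$, and we assume this throughout (see Remark \ref{boundary} for the others). By (b), the set
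\begin{equation}\label{bundle}
\{(z,g)\in\PP^1\times PSL_2\;:\;F(z)=[\Omega\circ g]\}
\end{equation}
is a principal $\Gamma$-bundle over $\PP^1\setminus F^{-1}(\cD)$, where $\gamma$ acts by $(z,g)\mapsto(z,\gamma g)$. Let $M$ be the smooth completion of a connected component, and let $G\subset\Gamma$ be the stabilizer of that component. The two projections extend to a branched Galois covering $\varphi:M\to\PP^1$ of degree $d\triangleq|G|$ and to a map $g:M\to\PP^3$, the \emph{Galois lift} of $F$. They satisfy
\begin{equation}\label{equiv}
F\circ\varphi=[\Omega\circ g],\qquad g(\gamma p)=\gamma\,g(p)\quad(\gamma\in G,\ p\in M),
\end{equation}
the first as an identity of rational maps. Another choice of component replaces $g$ by $\gamma g$ for some $\gamma\in\Gamma$. The cover is \emph{rational} if $M\cong\PP^1$.

\subsection{The two families and their moduli}

\begin{definition}[\cite{CXX1,CXX2}]
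A sextic curve is \emph{generally ramified} if it is tangent to $\cC$ at some point, and \emph{exceptional transversal} otherwise.
\end{definition}

Two sextic curves are \emph{equivalent} if they agree up to reparametrization and the action of $PSL_2$. The \emph{dimension} of a set of equivalence classes is its number of parameters, that is, the least dimension of a constructible family of sextic curves containing a representative of each class.

If the set contains an $m$-dimensional constructible family in which each class occurs only finitely often, then its dimension is at least $m$. Indeed, equivalence defines a constructible correspondence between this family and any family of representatives, which is surjective onto the former and has finite fibers over the latter.

\section{The Idea of the Count}\label{count}

Let $F$ be a sextic curve with Galois lift $g$. For each $q\in\PP^1$, choose $p\in\varphi^{-1}(q)$ and let $e=e_q$ be the ramification index. Choose local coordinates $s$ centered at $p$ and $t$ centered at $q$ with $t=s^e$. Near $p$ we represent $g$ by a holomorphic matrix with $g(p)\neq0$. We call $q$ \emph{special} if
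\[
e>1\qquad\text{or}\qquad\Omega\circ g(p)=0\ \text{ in }V_6.
\]
By \eqref{equiv}, this does not depend on the choice of $p$.

\begin{lemma}\label{local}
Up to a nonvanishing scalar factor, we have near $p$
\begin{equation}\label{normal}
g=B\begin{pmatrix}1&0\\0&s^a\end{pmatrix}A(t),
\end{equation}
with $A$ holomorphic in $t$. Here $B=\Id$ and $a=0$ if $q$ is not special. If $q$ is special, then $B=B_x$ for a center $x$, the integer $a$ is positive, and both rows of $A(0)$ are nonzero. Moreover, with $\delta=\delta_q\triangleq\ord_t\det A$, the following hold.
\begin{enumerate}
\item[\rm(1)] $\ord_qI(F)\geq6\delta+4a/e$. Also, $F(q)\in\cD$ if and only if $\det g(p)=0$, that is, if and only if $q$ is special or $\delta>0$.
\item[\rm(2)] If $\delta>0$, then $F$ is tangent to $\cC$ at $F(q)$.
\item[\rm(3)] If $\delta=0$ and $\Omega\circ g(p)=0$, then $F(q)\notin\cC$.
\end{enumerate}
\end{lemma}

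\begin{proof}
If $q$ is not special, then $t=s$ and we take $A=g$. Suppose that $q$ is special. We claim that $g(p)$ has rank one and that its image is a center $x$. If $\Omega\circ g(p)=0$, the image lies in the zero set of $\Omega$, so it is a vertex. If $e>1$, the stabilizer of $p$ is generated by some $\gamma\neq1$, which acts by $s\mapsto\zeta s$ with $\zeta$ a primitive $e$-th root of unity. Then $\gamma g(p)=g(p)$ in $\PP^3$, so the image is an eigenline of $\gamma$. This proves the claim.

With $B=B_x$, the second row of $B^{-1}g$ vanishes at $p$ and the first does not. Hence these rows are $P(s)$ and $s^aQ(s)$, where $a\geq1$ and $P(0),Q(0)\neq0$. Divide $g$ by a coefficient of $P$ that is nonzero at $s=0$, so that this coefficient becomes identically $1$. If $e>1$, write $B^{-1}\gamma B=\Diag(1,\eta)$ in $PGL_2$. Then \eqref{equiv} reads
\[
P(\zeta s)=\lambda(s)P(s),\qquad\zeta^aQ(\zeta s)=\lambda(s)\,\eta\,Q(s)
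\]
for a scalar function $\lambda$. The normalization gives $\lambda=1$, and setting $s=0$ gives $\eta=\zeta^a$. Thus $P$ and $Q$ are functions of $t$, which proves \eqref{normal}.

Whether or not $q$ is special, let $P,Q$ be the rows of $A$ and write $\Omega\circ B=\sum_jc_ju^{6-j}v^j$. Then
\begin{equation}\label{expand}
\Omega\circ g=\sum_{j=0}^6c_j\,s^{aj}P^{6-j}Q^j.
\end{equation}
Let $\nu$ be the order of \eqref{expand} at $s=0$, so that $\widetilde F\triangleq s^{-\nu}\,\Omega\circ g$ is a nonvanishing representative of $F\circ\varphi$. If $\Omega\circ g(p)\neq0$, then $\nu=0$. Otherwise $q$ is special and $c_0=0$. Since $\Omega\circ B$ has simple zeros, we then have $c_1\neq0$, whence
\[
\nu=a,\qquad\widetilde F(0)=c_1P(0)^5Q(0).
\]
This proves (3), because $P(0)$ and $Q(0)$ are independent when $\delta=0$.

By (c), $I(\widetilde F)=s^{-2\nu}(\det g)^6I(\Omega)$, while $\ord_s\det g=a+e\delta$. Therefore
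\[
\ord_qI(F)=6\delta+\frac{6a-2\nu}{e},\qquad\nu\in\{0,a\},
\]
which gives (1).

Finally, let $\delta>0$. Choose a basis $\ell,m$ of $V_1$ such that $P(0),Q(0)\in\CC\ell$. Then $P$ and $Q$ are combinations of $\ell$ and $tm$ with holomorphic coefficients. By \eqref{expand}, $\widetilde F$ is a form of degree $6$ in $P,Q$ with holomorphic coefficients. A nonvanishing representative $F(t)$ of the curve differs from $\widetilde F$ by a unit, so
\[
F(t)=\sum_{j=0}^6b_j(t)\,t^j\ell^{6-j}m^j
\]
with $b_j$ holomorphic. Thus $F(0)\in\CC\ell^6$ and $F'(0)\in\ell^5V_1$, and (2) follows from (a).
\end{proof}

Let $N$ be the number of special points, and put $\Delta\triangleq\sum_q\delta_q$.

\begin{proposition}\label{three}
If $M$ is rational, then $\varphi$ has at most three branch points, $\deg g\leq36$, and one of the following holds.
\begin{enumerate}
\item[\rm(1)] $\Delta=0$ and $N\leq4$.
\item[\rm(2)] $\Delta=1$ and $N\leq3$.
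\item[\rm(3)] $\Delta=2$, $N=0$, and $g$ is a line in $\PP^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Riemann--Hurwitz formula gives $\sum_q(1-1/e_q)=2-2/d<2$. Each branch point contributes at least $1/2$, so there are at most three of them. Since they are all special, we also get $\sum_{q\text{ special}}1/e_q>N-2$. Now $I(F)$ has $12$ zeros, so Lemma \ref{local}(1) yields
\begin{equation}\label{key}
12\;\geq\;6\Delta+4\sum_{q\text{ special}}\frac{a_q}{e_q}\;>\;6\Delta+4(N-2).
\end{equation}
For $\Delta=0$ and $\Delta=1$, this gives the stated bounds on $N$. If $\Delta\geq2$, the first inequality forces $\Delta=2$ and $N=0$, so that $\varphi$ is unbranched and $d=1$.

Over $q$ there are $d/e_q$ points, at each of which $\det g$ has order $a_q+e_q\delta_q$. Hence
\[
2\deg g=d\Big(\Delta+\sum_q\frac{a_q}{e_q}\Big).
\]
By \eqref{key}, the right side is at most $3d\leq72$. It equals $2$ when $\Delta=2$.
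\end{proof}

\begin{theorem}\label{upper}
The classes of sextic curves with a rational Galois cover form a set of dimension at most $2$. The exceptional transversal ones form a set of dimension at most $1$.
\end{theorem}

\begin{proof}
An exceptional transversal curve has $\Delta=0$ by Lemma \ref{local}(2). It therefore suffices to bound the dimension by $2$ when $\Delta=2$, and by $1+\Delta$ when $\Delta\leq1$.

\smallskip
\textbf{Case (1)}: $\Delta=2$. The curve is determined by the line $g$. After a right translation by $PSL_2$, this line passes through $\Id$, and the lines through a point of $\PP^3$ form a $\PP^2$.

\smallskip
\textbf{Case (2)}: $\Delta\leq1$. The set $F^{-1}(\cD)$ has at most $N+\Delta\leq4$ points, of which at most three are branch points. We may thus choose the coordinate $z$ on $\PP^1$ so that $\varphi$ is unbranched outside $\{0,1,\infty\}$ and
\[
F^{-1}(\cD)\subset\{0,1,\infty,\tau\}\quad\text{for some }\tau\neq0,1,\infty.
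\]
The fundamental group of $\PP^1\setminus\{0,1,\infty\}$ is finitely generated and $d\leq24$. So there are finitely many possibilities for the covering $\varphi$, and for the embedding of its group in $\Gamma$. Fix one, together with points $p_0,p_1,p_\infty\in M$ over $0,1,\infty$ and local coordinates there. Over $\tau$ we choose a point $p$ and use $s=t=z-\tau$. There are also finitely many possibilities for $n=\deg g$, and for the triples $(B,a,\delta)$ at $p_0,p_1,p_\infty,p$. Fix these as well.

Let $T$ be the set of pairs $(g,p)$ that arise with these fixed data. As $M\cong\PP^1$, we may view $g$ as a matrix of binary forms of degree $n$, and then $T$ is a constructible subset of $\PP^{4n+3}\times M$. Define
\[
\Lambda:T\to M\times(\PP^1)^\Delta,\qquad
\Lambda(g,p)\triangleq\begin{cases}p&\text{if }\Delta=0,\\ (p,\im A(0))&\text{if }\Delta=1,\end{cases}
\]
where $A$ is the matrix in \eqref{normal} at the one chosen point with $\delta=1$. There $A(0)$ has rank one, since $\det A$ has a simple zero. Its entries are, up to a common factor, Taylor coefficients of $B^{-1}g$ of fixed orders, so $\Lambda$ is algebraic.

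We claim that two pairs $(g,p)$ and $(\hat g,p)$ in the same fiber of $\Lambda$ give equivalent curves. The map
\[
h\triangleq g^{-1}\hat g
\]
is holomorphic with values in $PSL_2$ away from the fibers over $0,1,\infty,\tau$, and it is $G$-invariant by \eqref{equiv}. At each of the four chosen points, the first two factors in \eqref{normal} cancel, leaving
\[
h=A^{-1}\hat A=\frac{(\adj A)\,\hat A}{\det A}.
\]
This matrix is holomorphic if $\delta=0$. It is also holomorphic if $\delta=1$, because $\adj A(0)$ annihilates $\im A(0)=\im\hat A(0)$. In both cases its determinant $\det\hat A/\det A$ is a unit. By $G$-invariance, $h$ extends to a holomorphic map from the compact curve $M$ to the affine variety $PSL_2$. Hence $h$ is constant, and $\hat g=gh$ proves the claim.

An algebraic map on a constructible set admits a constructible subset that meets every nonempty fiber and has the dimension of the image. Such a subset of $T$ has dimension at most $1+\Delta$, and by the claim it represents every class that occurs in $T$. Taking the union over the finitely many choices made above completes the proof.
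\end{proof}

\section{Cyclic $C_2$ and $C_4$ of orders $2$ and $4$}\label{examples}

Both families are built from the linear forms
\[
X\triangleq(z-\tau)u+c(z-1)v,\qquad Y\triangleq(z-\tau)u+(z-1)v,
\]
where $c,\tau\in\CC$ are parameters. Note that $X=Y$ at $z=1$, and $X=cY$ at $z=\tau$.

\begin{theorem}\label{lower}
For parameters in a nonempty Zariski open set, the following are sextic curves in $\VV$ with rational Galois covers.
\begin{enumerate}
\item[\rm(1)] With $\tau=-c^2$ and parameter $c$, the curve
\[
F_c=\frac{XY(X^4-z^2Y^4)}{(z-1)(z-\tau)}.
\]
Its Galois group is $C_2$. It is disjoint from $\cC$, and so is exceptional transversal.
\item[\rm(2)] With parameters $(c,\tau)$, the curve
\[
F_{c,\tau}=\frac{XY(X^4-zY^4)}{z-1}.
\]
Its Galois group is $C_4$.
\end{enumerate}
In either family, each equivalence class occurs for only finitely many values of the parameters.
\end{theorem}

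\begin{proof}
Both numerators vanish at $z=1$. The first also vanishes at $z=\tau$, since $c^4=\tau^2$. So in both cases $F$ is a sextic form in $u,v$ whose seven coefficients are polynomials in $z$ and the parameters, of degree at most $6$ in $z$. The determinant of these seven polynomials in the basis $1,z,\dots,z^6$ is a polynomial in the parameters. At $(c,\tau)=(1,-1)$ we have $X=Y$, and both formulas reduce to
\[
F=-Y^6=-\sum_{j=0}^6\binom6j(z+1)^{6-j}(z-1)^j\,u^{6-j}v^j,
\]
which parametrizes $\cC$ and has linearly independent coefficients. Thus the determinant is not identically zero. We restrict to the open set where it is nonzero and $c,\tau\notin\{0,1\}$. There $F$ is a rational normal curve of degree $6$.

Let $d=2$ in (1) and $d=4$ in (2). Put $z=w^d$, and let $g(w)$ be the matrix with rows $X$ and $wY$. It is nonzero for all $w\in\CC$, and its limit $g(\infty)\in\PP^3$ has rows $0$ and $u+v$. We have
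\begin{equation}\label{lift}
\Omega\circ g=wXY(X^4-w^4Y^4),\qquad\det g=(1-c)\,w\,(z-1)(z-\tau).
\end{equation}
Hence $F(w^d)=[\Omega\circ g(w)]$ for general $w$, so $F$ lies in $\VV$ and not in $\cD$. Since $g(\zeta w)=\Diag(1,\zeta)\,g(w)$ when $\zeta^d=1$, the map $w\mapsto(w^d,g(w))$ is birational onto a component of \eqref{bundle}. Therefore $g$ is the Galois lift, $M=\PP^1$, and $G=C_d$.

By \eqref{lift} and Lemma \ref{local}(1), $F^{-1}(\cD)=\{0,1,\infty,\tau\}$. The class of $F$ determines this set up to a M\"obius transformation, and so leaves at most six values for the cross-ratio $\tau$.

\smallskip
\textbf{Case (1)}: $d=2$. As $\tau=-c^2$, each class occurs for finitely many $c$. The form $\Omega\circ g$ vanishes over each of $0,1,\infty,\tau$, so all four points are special. Proposition \ref{three} then forces $\Delta=0$, and Lemma \ref{local}(3) shows that none of these points is mapped into $\cC$. Since $\cC\subset\cD$, the curve is disjoint from $\cC$.

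\smallskip
\textbf{Case (2)}: $d=4$. Consider the finite set
\[
\{\gamma(\im g(p))\;:\;\gamma\in\Gamma,\ \det g(p)=0\}\subset\PP^1.
\]
It depends only on the class of $F$, because the lifts of equivalent curves differ by a reparametrization and a change $g\mapsto\gamma gh$ with $\gamma\in\Gamma$, $h\in PSL_2$. When $w^4=\tau$, the rows of $g(w)$ are $cY$ and $wY$, so this set contains $[c:w]$. The class leaves finitely many values for $\tau$, hence for $w\neq0$, and hence for $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two dimensions are at most $2$ and $1$ by Theorem \ref{upper}. They are at least $2$ and $1$ by items (2) and (1) of Theorem \ref{lower}, respectively.
\end{proof}

\begin{remark}\label{boundary}
Counting also the sextic curves contained in $\cD$ changes neither dimension. The morphism $\PP^1\times\PP^1\to\cD$, $([P],[Q])\mapsto[P^5Q]$, is bijective, so such a curve has the form $F=P(z)^5Q(z)$ with $5\deg P+\deg Q=6$. Since $F$ does not lie in a line, both degrees are $1$. Thus $F$ is the image of the graph of a M\"obius transformation, and its class depends only on the conjugacy class of that transformation, which gives at most one parameter. At a fixed point of the transformation, $P$ and $Q$ are proportional, and the proof of Lemma \ref{local}(2) shows that $F$ is tangent to $\cC$.
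\end{remark}

\end{document}
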